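\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\pl}{\pi^{\mathrm{Lip}}}
\newcommand{\p}{\partial}

\begin{document}

\title[Lipschitz non-extension in all large dimensions]{Lipschitz non-extension in all large dimensions for jet space Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$ and equip the jet space $J^k(\R^n)$ with its Carnot-Carath\'eodory distance. For every $m\geq 2n+c(k)$ we construct a Lipschitz map $S^m\to J^k(\R^n)$ with no Lipschitz extension to the ball. For $n=2,3$ such maps exist exactly when $m\geq n$. Even for a Heisenberg group, at most three such values of $m$ were known. We also find the critical exponent for H\"older extensions of Lipschitz $n$-spheres.
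\end{abstract}

\maketitle

\section{Introduction}

Whether Lipschitz maps into a metric space can be extended depends largely on whether Lipschitz spheres in that space can be filled, see \cite{LS}. We study this question for the jet spaces $J^k(\R^n)$, a family of Carnot groups of step $k+1$ which contains the Heisenberg groups $J^1(\R^n)$. They carry a left-invariant Riemannian distance $d_0$ and a Carnot-Carath\'eodory distance $d_c$. As in \cite{DHLT}, we write $\pl_m(J^k(\R^n))\neq0$ if some Lipschitz map $S^m\to(J^k(\R^n),d_c)$ has no Lipschitz extension to the closed ball $\bar D^{m+1}$.

Rigot and Wenger \cite{RW} proved that this happens for $m=n$. The case $k=1$ is in \cite{Gromov,BF}, and Jung \cite{Jung} later gave bi-Lipschitz examples. It does not happen for $m<n$ \cite{WY1}, nor for $n=1$ and $m\geq2$ \cite{WY2,Jung}. To our knowledge, the only other known cases concern $k=1$ and $n\geq 2$. They are $m=n+1$, due to Haj\l asz \cite{H}, and $m=2n-1$ with $n$ even, due to Haj\l asz, Schikorra and Tyson \cite{HST}; see the list in \cite{HMS}. Our main theorem shows that extension fails in all but finitely many dimensions.

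\begin{thm}\label{thm:main}
For every $k\geq1$ there is a constant $c(k)$ such that, for all $n\geq2$ and all $m\geq 2n+c(k)$, some Lipschitz map $f:S^m\to(J^k(\R^n),d_c)$ has no Lipschitz extension to $\bar D^{m+1}$. If $n\neq3$, then $f$ can be chosen to have no $\gamma$-H\"older extension for any $\gamma>\frac{n+1}{n+k+1}$.
\end{thm}

The constant $c(k)$ is effective but large. The next result covers many of the remaining dimensions.

\begin{thm}\label{thm:explicit}
Let $m\geq n\geq2$ and write $m=r(n-1)+1+s$ with $r\geq1$ and $0\leq s\leq n-2$. Then $\pl_m(J^k(\R^n))\neq0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $s\leq k$ and $\pi_m(S^{m-s})\neq0$, in particular if $s\leq\min\{k,3\}$;
\item[(ii)] $k=1$, $r\geq2$ and $s\notin\{2,5,9\}$;
\item[(iii)] $k=1$, $r\geq3$ and $n\geq235$.
\end{enumerate}
\end{thm}

Together with \cite{WY1}, case (i) gives a complete answer for small $n$.

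\begin{cor}\label{cor:small}
If $2\leq n\leq\min\{k,3\}+2$, then $\pl_m(J^k(\R^n))\neq0$ if and only if $m\geq n$.
\end{cor}

Haj\l asz \cite{H} conjectured that $\pl_m(J^1(\R^n))\neq0$ whenever $\pi_m(S^n)\neq0$. The results above confirm this for $n=2,3$, and for all but finitely many $m$ when $n\geq4$. We do not obtain the complete list of dimensions for general $n$. For the Heisenberg groups with $n\geq235$, the undecided values are
$$n+2\leq m\leq 2n-2\qquad\text{and}\qquad m=2n+1,\ 2n+4,\ 2n+8.$$
In particular, the question of Wenger and Young \cite{WY2} whether $\pl_m$ vanishes in the first range stays open. Our obstruction is identically zero there.

The earlier examples all factor through an $n$-sphere. For such maps our obstruction is exact in most cases. Let $\phi:S^n\to J^k(\R^n)$ be the Rigot--Wenger sphere, recalled in Section~\ref{sec:prelim}. Let $P_jS^n$ be the $j$-th Postnikov section of $S^n$.

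\begin{thm}\label{thm:kernel}
Let $n\geq2$, let $E=P_{n+k}S^n$, and let $\iota_1,\iota_2:S^n\to E\vee E$ be the two inclusions. Let $\beta:S^m\to S^n$ be Lipschitz. If $\phi\circ\beta$ has a Lipschitz extension $\bar D^{m+1}\to(J^k(\R^n),d_c)$, then $(\iota_1+\iota_2)\circ\beta$ is null-homotopic. The converse holds if $n=2$, if $n\geq k+3$, or if $\beta$ is a suspension.
\end{thm}

The proof shows that $\phi$ induces an injection $\pi_m(S^2)\to\pl_m(J^k(\R^2))$ for all $m$ when $n=2$; compare \cite[Question 4.17]{DHLT}. It also shows that, for an essential suspension $\beta$, the map $\phi\circ\beta$ extends exactly when $m\geq n+k+1$. For $k=1$ this last statement corresponds to the results of \cite{H} and \cite{WY2}.

The proofs have two parts. First we extend Lipschitz $n$-spheres over suspended complexes whose other cells have dimension at least $n+k+2$. This builds on the self-similar construction of Wenger and Young \cite{WY2}, which goes back to Kaufman \cite{Kaufman} and treats one cell when $k=1$. Then we show that a Lipschitz filling yields a null-homotopy in a wedge of Postnikov sections. This develops the dimension argument of Haj\l asz \cite{H}, and uses the coordinates that appear in the calibration of \cite{RW}. Such a wedge has many non-zero homotopy groups, and the first part realizes them by Lipschitz maps.

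Section~\ref{sec:prelim} fixes notation and lists the facts we quote. Section~\ref{sec:proof} proves the theorems above. Section~\ref{sec:holder} shows that $\frac{n+1}{n+k+1}$ is the critical H\"older exponent for $m=n$, and draws a consequence for $d_0$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, $k\geq1$ and
$$G:=J^k(\R^n),\qquad w:=n+k+1.$$
We put $Q^d=[0,1]^d$ and identify $(\bar D^d,S^{d-1})$ with $(Q^d,\p Q^d)$.

\subsection*{Jet spaces as Carnot groups}
A point of $G$ is the $k$-jet $j^k_x(f)$ of a function on $\R^n$. Its coordinates are $x$ and $u_I=\p_If(x)$, $|I|\leq k$. The group law \cite{Warhurst,WY1} is $x(y\odot y')=x(y)+x(y')$ and
\begin{equation}\label{eq:law}
u_I(y\odot y')=u_I(y')+\sum_{I'\geq I}u_{I'}(y)\frac{x(y')^{I'-I}}{(I'-I)!}.
\end{equation}
The dilation $\delta_t$ multiplies $x$ by $t$ and $u_I$ by $t^{k+1-|I|}$. We shall use the projection
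$$\rho:=(x,u_0):G\to\R^{n+1}.$$
By \eqref{eq:law}, each left translation induces a volume-preserving map of $\R^{n+1}$. So for compact $B\subset G$ the Lebesgue measures satisfy
\begin{equation}\label{eq:vol}
|\rho(y\odot\delta_tB)|=t^w|\rho(B)|.
\end{equation}

\subsection*{Metric structures}
The left-invariant fields $X_i=\p_{x_i}+\sum_{|I|<k}u_{I+e_i}\p_{u_I}$ and $\p_{u_I}$ form an orthonormal frame for the metric defining $d_0$. Using only curves tangent to the span of the $X_i$ and the $\p_{u_I}$ with $|I|=k$, one obtains $d_c$. This distance is left-invariant, proper and $1$-homogeneous under dilations. Unless stated otherwise, $G$ carries $d_c$. We need three facts.
\begin{enumerate}
\item[(F1)] On bounded sets, $d_c(y,y')\leq\Lambda|y-y'|^{1/(k+1)}$ for some $\Lambda$ (ball-box theorem).
\item[(F2)] For $d\leq n$, every $L$-Lipschitz map $\p Q^d\to G$ has a $\Lambda L$-Lipschitz extension to $Q^d$, where $\Lambda=\Lambda(n,k)$ \cite[Theorem 1.1]{WY1}.
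\item[(F3)] If $h:Q^d\to G$ is Lipschitz, then for almost every $z$ the maps $v\mapsto\delta_{1/t}(h(z)^{-1}\odot h(z+tv))$ converge locally uniformly as $t\downarrow0$. The limit is a homomorphism $H:\R^d\to G$ with $H(tv)=\delta_tH(v)$ for $t>0$ \cite{Pansu}.
\end{enumerate}

\subsection*{Jet maps}
Fix a non-zero smooth function $f_1\geq0$ supported in the interior of $Q^n$. Following \cite{RW}, define the Lipschitz map $\phi:\p Q^{n+1}\to G$ by $\phi(x,1)=j^k_x(f_1)$ on the top face and $\phi(x,t)=j^k_x(0)$ elsewhere. Then $\phi(0)=0$. With a suitable orientation, $\rho\circ\phi$ has winding number $1$ about each point of the open set
$$U:=\{(x,u):0<u<f_1(x)\}.$$

\subsection*{Polyhedra and homotopy}
Polyhedra are compact and carry a Euclidean metric. Suppose a map between polyhedra is Lipschitz on a subpolyhedron. Then it is homotopic, relative to that subpolyhedron, to a Lipschitz map.

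If $g:\p Q^d\to X$ is piecewise linear (PL), then $X\cup_gQ^d$ is homotopy equivalent relative to $X=X\times\{0\}$ to the polyhedron
\begin{equation}\label{eq:glue}
(X\times Q^d)\cup Q^d,
\end{equation}
in which $\p Q^d$ is glued along the embedding $z\mapsto(g(z),z)$.

A \emph{perforated cube} is a set $\Pi=Q^d\setminus\bigcup_{\nu=1}^N\operatorname{int}Q_\nu$, where the $Q_\nu$ are disjoint closed axis-parallel cubes of a common side $\lambda$ in the interior of $Q^d$. We write $\chi_\nu:Q_\nu\to Q^d$ for the homotheties. One can take $\lambda=1/(2b)$ for any integer $b$ with $b^d\geq N$. For $d\geq3$, a map from $\p\Pi$ to a simply connected space extends over $\Pi$ if the class of the outer sphere in $\pi_{d-1}$ is the sum of the classes of the inner spheres.

The space $P_jS^n$ is obtained from $S^n$ by attaching cells of dimension at least $j+2$. It has the homotopy groups of $S^n$ in degrees at most $j$, and none above. We write $X^{\wedge r}$ for the $r$-fold smash power and $\Sp$ for the sphere spectrum.

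\section{Proof of the main results}\label{sec:proof}

\subsection*{The main construction}

\begin{prop}\label{prop:ext}
Let $A$ be a finite CW complex obtained from $S^{n-1}$ by attaching cells of dimension at least $w$. There is a polyhedron $C\supset S^n$, homotopy equivalent to $\Sigma A$ relative to $S^n$, such that every Lipschitz map $\alpha:S^n\to G$ extends to a Lipschitz map $C\to G$.
\end{prop}

We need two lemmas. For $k=1$, and $\gamma=1$ in the second, both are contained in the proof of \cite[Theorem 7]{WY2}.

\begin{lem}\label{lem:sub}
There is $\kappa=\kappa(n,k)$ with the following property. For each integer $M\geq1$ there are an $(n-1)$-connected polyhedron $\J$ and PL embeddings $g_0,\dots,g_N:S^n\to\J$ with
$$N\leq(2n+3)M^w,\qquad [g_0]=[g_1]+\dots+[g_N]\ \text{ in }\pi_n(\J).$$
Moreover, for every Lipschitz $\alpha:S^n\to G$ there is $\bar\alpha:\J\to G$ with $\bar\alpha\circ g_0=\alpha$ and $\lip\bar\alpha\leq\Lambda(n,k,M)\lip\alpha$, such that the maps $\alpha_\nu:=\bar\alpha\circ g_\nu$ satisfy
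$$\lip\alpha_\nu\leq\frac{\kappa}{M}\lip\alpha,\qquad\nu=1,\dots,N.$$
\end{lem}

\begin{proof}
Tile the $(n+1)$-ball $(Q^{n+1}\times\{0\})\cup(\p Q^{n+1}\times[0,M^k])$ by $N=M^{n+1}+(2n+2)M^w$ cubes of side $1/M$. Let $\J$ be the $n$-skeleton. Let $g_0$ parametrize the boundary $\p Q^{n+1}\times\{M^k\}$, and let $g_1,\dots,g_N$ parametrize the boundaries of the tiles by coherently oriented similarities. The relation between their classes holds in $H_n(\J)=\pi_n(\J)$.

After a translation and a dilation, assume $\alpha(0)=0$ and $\lip\alpha=1$. Send a vertex $(v,t)$ to $\delta_{t/M^k}\alpha(v)$ if $t>0$, and to $0$ if $t=0$. Adjacent vertices at the same height have images at distance at most $1/M$. For adjacent vertices at different heights, the coordinates of the images differ by $O(M^{-k-1})$. By (F1) their distance is $O(1/M)$.

Use $\alpha$ on the cells of $g_0(S^n)$. Extend over the other cells by (F2), in order of dimension. The Lipschitz constant on each cell is then bounded independently of $M$, which gives both estimates.
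\end{proof}

Once $M$ is fixed, we fix a choice of $\bar\alpha$ for every $\alpha$.

\begin{lem}\label{lem:iter}
Let $\Pi\subset Q^d$, $d\geq2$, be a perforated cube with $N$ holes of side $\lambda$. Suppose that $\kappa/M\leq\lambda^\gamma$, where $0<\gamma\leq1$. Suppose that for each Lipschitz $\alpha:S^n\to G$ we have a map $\psi^\alpha:\Pi\to G$, with
$$\lip\psi^\alpha\leq\Lambda\lip\alpha,\qquad\psi^\alpha=\psi^{\alpha_\nu}\circ\chi_\nu\ \text{ on }\p Q_\nu.$$
Then the $\psi^\alpha$ extend to maps $\Phi^\alpha:Q^d\to G$ with $\Phi^\alpha=\Phi^{\alpha_\nu}\circ\chi_\nu$ on $Q_\nu$. Their $\gamma$-H\"older constants are at most $\Lambda'\lip\alpha$, with $\Lambda'$ independent of $\alpha$.
\end{lem}

\begin{proof}
Iterating the required identity $t$ times defines $\Phi^\alpha$ on the complement $\Pi_t$ of $N^{t+1}$ open cubes of side $\lambda^{t+1}$. Write $L=\lip\alpha$. On each copy of $\Pi$ added at stage $t$, the Lipschitz constant is at most $\Lambda L(\kappa/M)^t\lambda^{-t}\leq\Lambda L\lambda^{(\gamma-1)t}$. A segment can be rerouted along the boundaries of the holes it crosses, and this multiplies its length by at most a constant depending on $d$. So $\Phi^\alpha$ is $O(L\lambda^{(\gamma-1)t})$-Lipschitz on $\Pi_t$.

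Every $z\in\bigcup_s\Pi_s$ is within $\sqrt d\,\lambda^{t+1}$ of a point $z_t\in\Pi_t$ with
$$d_c(\Phi^\alpha(z),\Phi^\alpha(z_t))\leq\sum_{s>t}\sqrt d\,\Lambda L\lambda^{\gamma s}=O(L\lambda^{\gamma t}).$$
Given $z\neq z'$, choose $t$ with $\lambda^{t+1}<|z-z'|/\sqrt d\leq\lambda^t$. The two estimates give the H\"older bound on the dense set $\bigcup_s\Pi_s$. Now extend by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By \eqref{eq:glue}, we may take $A$ to be the last of a sequence of polyhedra $S^{n-1}=A_0\subset\dots\subset A_l$ with steps of two kinds. In a \emph{thickening}, $A_{i-1}$ is a deformation retract of $A_i$. In an \emph{attachment}, a PL ball of dimension at least $w$ is glued on along an embedding of its boundary. The unreduced suspensions $C_i=\Sigma A_i$ form a sequence of the same type. It starts at $C_0=S^n$, and its balls, which we identify with cubes $Q^d$, have dimension $d\geq w+1$. Put $C=C_l$. For each thickening fix a Lipschitz deformation retraction $\sigma_i:C_i\to C_{i-1}$.

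Set $\lambda=1/(2\lceil N^{1/(w+1)}\rceil)$. Since $N=O(M^w)$, we can fix $M$ so large that $\kappa/M\leq\lambda$. In each attached cube choose a perforated cube $\Pi$ with $N$ holes of side $\lambda$. Let $C_i^+$ be the simply connected polyhedron obtained by gluing copies $C_i^1,\dots,C_i^N$ of $C_i$ to $\J$ along $g_1,\dots,g_N$.

\emph{Step 1.} We construct a Lipschitz map $\theta:C\to C_l^+$ with $\theta(C_i)\subset C_i^+$ for all $i$ such that:
\begin{enumerate}
\item[(a)] $\theta=g_0$ on $C_0$;
\item[(b)] for a thickening, $\theta=\theta\circ\sigma_i$ on $C_i$;
\item[(c)] for an attachment $C_i=C_{i-1}\cup Q^d$, we have $\theta(\Pi)\subset C_{i-1}^+$, and $\theta$ maps $Q_\nu$ by $\chi_\nu$ onto the copy of $Q^d$ in $C_i^\nu$.
\end{enumerate}

Start with the pinch map. It sends each meridian of the suspension $C$ to the path which runs through the corresponding meridians of $C_l^1,\dots,C_l^N$ in turn, joined by fixed paths in $\J$. It maps $C_i$ into $C_i^+$. For each attachment, its restriction to $Q^d$ represents
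$$(1,\dots,1)\in\Z^N\cong H_d(C_i^+,C_{i-1}^+)\cong\pi_d(C_i^+,C_{i-1}^+).$$
We correct this map on $C_0,C_1,\dots$ in turn. The $i$-th correction is a homotopy in $C_i^+$ relative to $C_{i-1}$. We extend it over $C_{i+1},C_{i+2},\dots$ with values in $C_{i+1}^+,C_{i+2}^+,\dots$, so the two properties just stated persist.

On $C_0$ the pinch map represents $\sum[g_\nu]=[g_0]$, which gives (a). For a thickening, $\theta|_{C_i}$ is homotopic to $\theta\circ\sigma_i$ relative to $C_{i-1}$, which gives (b).

For an attachment, the boundary homomorphism shows that $\theta|_{\p Q^d}$ is the sum of the $N$ attaching spheres in $\pi_{d-1}(C_{i-1}^+)$. Hence some map $\theta'$ on $Q^d$ satisfies (c) and agrees with $\theta$ on $\p Q^d$. It also represents $(1,\dots,1)$. So the difference class of $\theta$ and $\theta'$ in $\pi_d(C_i^+)$ comes from $\pi_d(C_{i-1}^+)$. We cancel this class by changing $\theta'$ on a small ball in $\Pi$. Finally we make $\theta'|_\Pi$ Lipschitz by a homotopy in $C_{i-1}^+$ relative to $\p\Pi$.

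\emph{Step 2.} By induction on $i$, and for all $\alpha$ at once, we construct extensions $\Phi^\alpha:C_i\to G$ of $\alpha$ with
\begin{equation}\label{eq:self}
\lip\Phi^\alpha\leq\Lambda_i\lip\alpha,\qquad\Phi^\alpha=\Psi^\alpha\circ\theta.
\end{equation}
Here $\Psi^\alpha:C_i^+\to G$ equals $\bar\alpha$ on $\J$ and $\Phi^{\alpha_\nu}$ on $C_i^\nu$. For $i=0$ this is (a). For a thickening, compose with $\sigma_i$ and use (b).

For an attachment, $\Psi^\alpha$ is already defined on $C_{i-1}^+$, so we can put $\psi^\alpha=\Psi^\alpha\circ\theta|_\Pi$. By the inductive hypothesis, $\lip\psi^\alpha=O(\lip\alpha)$ and $\psi^\alpha=\Phi^\alpha$ on $\p Q^d$. By (c), on $\p Q_\nu$ we have $\psi^\alpha=\Phi^{\alpha_\nu}\circ\chi_\nu=\psi^{\alpha_\nu}\circ\chi_\nu$. Lemma~\ref{lem:iter} with $\gamma=1$ now extends $\Phi^\alpha$ over $Q^d$ so that \eqref{eq:self} holds on $C_i$.
\end{proof}

\subsection*{The obstruction}
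In this subsection $1\leq\ell\leq w$, and $E$ is a simply connected pointed CW complex with $\pi_j(E)=0$ for all $j\geq\ell$. We call a map into $G$ \emph{admissible} if it is Lipschitz, or $\gamma$-H\"older for some $\gamma>\ell/w$.

\begin{prop}\label{prop:crit}
Let $A$ be a CW complex obtained from $S^{n-1}$ by attaching cells of dimension at least $w$, and let $a:A\to\Omega E$ be a pointed map. Suppose that for some $r\geq2$ the homomorphism
$$(\Sigma a^{\wedge r})_*:\pi_m(\Sigma A^{\wedge r})\to\pi_m(\Sigma(\Omega E)^{\wedge r})$$
is non-zero. Then some Lipschitz map $S^m\to G$ has no admissible extension to $\bar D^{m+1}$.
\end{prop}

The proof uses three lemmas.

\begin{lem}\label{lem:null}
If $h:Q^\ell\to G$ is admissible, then $|\rho(h(Q^\ell))|=0$.
\end{lem}

\begin{proof}
Divide $Q^\ell$ into dyadic cubes $Q$ of side $t$. In the H\"older case, \eqref{eq:vol} bounds the measure by $O(t^{\gamma w-\ell})$, which tends to $0$.

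In the Lipschitz case we may assume $\ell=w$, by composing with a projection. Let $g_t$ be the function equal to $t^{-w}|\rho(h(Q))|$ on each $Q$. Then $|\rho(h(Q^w))|\leq\int g_t$, and the $g_t$ are uniformly bounded by \eqref{eq:vol}. So it suffices to show that $g_t(z)\to0$ at each point $z$ where (F3) holds.

Let $H$ be the limit homomorphism at $z$. If $x(H(v))=0$, then $u_0(H(2v))$ equals $2u_0(H(v))$ by \eqref{eq:law}, and $2^{k+1}u_0(H(v))$ by homogeneity. So $u_0(H(v))=0$. By \eqref{eq:law} again, the smooth map $\rho\circ H$ therefore factors through the linear map $x\circ H:\R^w\to\R^n$. Thus $\rho(H([-1,1]^w))$ is a compact null set. By \eqref{eq:vol} and (F3), $g_t(z)$ is at most the measure of an $o(1)$-neighbourhood of this set.
\end{proof}

Suppose that $E$ contains $S^n$ as a subcomplex, and let $B_1,\dots,B_r\subset\R^{n+1}$ be disjoint closed balls. Form a space $W$ by removing the interior of each $B_i$ from $\R^{n+1}$ and gluing in a copy $E_i$ of $E$ along $\p B_i=S^n$. The inclusions of the $E_i$ give a homotopy equivalence $\bigvee_rE\simeq W$.

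\begin{lem}\label{lem:lift}
Let $Z$ be a polyhedron and $h:Z\to G$ an admissible map. There is a continuous map $\tilde h:Z\to W$ which sends $(\rho h)^{-1}(B_i)$ into $E_i$ for each $i$ and equals $\rho h$ elsewhere.
\end{lem}

\begin{proof}
Triangulate $Z$ so finely that any simplex whose image under $\rho h$ meets the concentric ball $\frac12B_i$ is mapped into the interior of $B_i$. By Lemma~\ref{lem:null}, there are points $b_i\in\frac12B_i$ outside the image of the $\ell$-skeleton. Consider the simplices whose images omit all the $b_i$. On these, define $\tilde h$ as $\rho h$ followed, inside each $B_i$, by radial projection from $b_i$ to $\p B_i$.

Each remaining simplex has dimension at least $\ell+1$ and is mapped by $\rho h$ into the interior of one $B_i$. Proceed by induction on dimension. The boundary of such a simplex is already mapped into $E_i$, and this map extends because $\pi_j(E)=0$ for $j\geq\ell$.
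\end{proof}

\begin{lem}\label{lem:ganea}
For $r\geq2$ there are maps $\omega_r:\Sigma(\Omega X)^{\wedge r}\to\bigvee_rX$, natural up to homotopy in the simply connected pointed complex $X$, such that $\Omega\omega_r$ has a left homotopy inverse.
\end{lem}

\begin{proof}
By Ganea's theorem \cite{Ganea}, the homotopy fibre of $X'\vee X\to X'\times X$ is naturally equivalent to $\Sigma\Omega X'\wedge\Omega X$. The looped fibration has a section, so the looped fibre inclusion has a left homotopy inverse. Taking $X'=X$ gives $\omega_2$.

Given $\omega_r$, put $X'=\bigvee_rX$ and let $\omega_r^\flat:(\Omega X)^{\wedge r}\to\Omega X'$ be the adjoint. It is the composite of the unit $Y\to\Omega\Sigma Y$, for $Y=(\Omega X)^{\wedge r}$, with $\Omega\omega_r$. Both maps have left inverses after suspension, hence so does $\omega_r^\flat$. Let $\omega_{r+1}$ be $\Sigma\omega_r^\flat\wedge\mathrm{id}_{\Omega X}$ followed by the fibre inclusion.
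\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $e:\Sigma A\to E$ be adjoint to $a$. Passing to a mapping cylinder, we may assume that $e|_{S^n}$ is an inclusion. Let $\eta:A\to\Omega\Sigma A$ be the unit. Choose $\beta_0\in\pi_m(\Sigma A^{\wedge r})$ with non-zero image, and put
$$\beta=\omega_r\circ\Sigma\eta^{\wedge r}\circ\beta_0\in\pi_m\big(\textstyle\bigvee_r\Sigma A\big).$$
Since $a=\Omega e\circ\eta$, Lemma~\ref{lem:ganea} gives
\begin{equation}\label{eq:nonzero}
\big(\textstyle\bigvee_re\big)\circ\beta=\omega_r\circ\Sigma a^{\wedge r}\circ\beta_0\neq0.
\end{equation}
By compactness we may replace $A$ by a finite subcomplex. Proposition~\ref{prop:ext} then extends $\phi$ to a Lipschitz map $\Phi:C\to G$.

Choose a closed ball $B\subset U$, and an open ball $V=B(0,R)$ containing $B$ and $\rho(\Phi(C))$. Let $y_t\in G$ be the point with $x=3Rte_1$ and all $u_I=0$. Left translation by $y_t$ induces a translation of $\R^{n+1}$. Let $B_i\subset V_i$ be the translates of $B\subset V$ for $t=i$. The balls $V_1,\dots,V_r$ are disjoint.

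Let $X$ be the interval $[1,r]$ with a copy $C^i$ of $C$ attached at each integer $i$ by the point $0\in S^n$. Define a Lipschitz map $F:X\to G$ by $t\mapsto y_t$ on the interval and by $y_i\odot\Phi$ on $C^i$. Since $X\simeq\bigvee_r\Sigma A$, we can represent $\beta$ by a PL map $S^m\to X$. Put $f=F\circ\beta$.

Suppose that $f$ has an admissible extension. Together with $F$, it defines an admissible map $h$ on the model $Z$ of $X\cup_\beta Q^{m+1}$ given by \eqref{eq:glue}. Let $\tilde h:Z\to W$ be given by Lemma~\ref{lem:lift}. It maps $C^i$ into $(V_i\setminus\operatorname{int}B_i)\cup E_i$, which deformation retracts to $E_i$. On $S^n\subset C^i$ it is a translate of $\rho\phi$, hence homotopic in this space to the inclusion $S^n\subset E_i$. The other cells of $\Sigma A$ have dimension greater than $\ell$. So a map $\Sigma A\to E$ is determined up to homotopy by its restriction to $S^n$, and $\tilde h|_{C^i}$ is homotopic to $e$.

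As $W$ is simply connected, $\tilde h|_X$ therefore corresponds to $\bigvee_re$. But $\beta$ is null-homotopic in $Z$, contradicting \eqref{eq:nonzero}.
\end{proof}

\subsection*{Non-extendability in higher dimensions}
It remains to find classes to which Proposition~\ref{prop:crit} applies. Put $q=n-1$. For a $(q-1)$-connected complex $X$, let $\mathbf X$ denote the spectrum $\Sigma^{-q}\Sigma^\infty X$. By the Freudenthal theorem,
\begin{equation}\label{eq:freud}
\pi_{rq+1+s}(\Sigma X^{\wedge r})\to\pi_s(\mathbf X^{\wedge r})\quad\text{is onto for }s\leq rq.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
Take $E=P_{n+k}S^n$ and $\ell=w$. If $r=1$, choose $\beta\neq0$ in $\pi_m(S^n)=\pi_m(E)$. Apply Lemma~\ref{lem:lift} with one ball $B_1\subset U$. It would turn a Lipschitz extension of $\phi\circ\beta$ into a null-homotopy of $\beta$ in $W\simeq E$, so there is no such extension.

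If $r\geq2$, take $A=S^q$ and the natural map $a:S^q\to\Omega S^n\to\Omega E$. The map $S^{rq+1}\to\Sigma(\Omega S^n)^{\wedge r}$ has a left inverse, obtained by applying $\Sigma\Omega S^n\to S^n$ to one factor at a time. Up to homotopy, $\Omega E$ is obtained from the $(q-1)$-connected space $\Omega S^n$ by attaching cells of dimension at least $w$. So $\Sigma(\Omega E)^{\wedge r}$ is obtained from $\Sigma(\Omega S^n)^{\wedge r}$ by attaching cells of dimension at least $1+(r-1)q+w=rq+k+3$. Hence $\Sigma a^{\wedge r}$ is injective on $\pi_m$ for $m\leq rq+1+k$, and Proposition~\ref{prop:crit} applies.

Finally, $\pi_{j+s}(S^j)\neq0$ for all $j\geq2$ and $0\leq s\leq3$, see \cite{Toda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
By (i) we may assume $q\geq3$. Let $T$ be the Postnikov section of $\Sp$ with $\pi_0=\Z$, $\pi_1=\Z/2$ and no other homotopy. It is a ring spectrum, and there is a cofibre sequence
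\begin{equation}\label{eq:T}
\Sigma H\F_2\xrightarrow{\ j\ }T\longrightarrow H\Z\xrightarrow{\ Sq^2\ }\Sigma^2H\F_2.
\end{equation}
Take $E=\Omega^\infty\Sigma^nT$ and $\ell=w=n+2$. Then $\Omega E\simeq P_{q+1}S^q=:A$, and we let $a$ be the equivalence. The counit $\Sigma^\infty A\to\Sigma^qT$ is $2q$-connected, so $\pi_s(\mathbf A^{\wedge r})\to\pi_s(T^{\wedge r})$ is onto for $s\leq q$. Also $T\wedge T$ is a retract of $T^{\wedge r}$. By \eqref{eq:freud} and Proposition~\ref{prop:crit}, it suffices to show that $\pi_s(T\wedge T)\neq0$ for $s\notin\{2,5,9\}$.

We have $T\wedge T\simeq T\vee(T\wedge T/\Sp)$, and the first summand settles $s=0,1$. Since $T/\Sp$ is $2$-connected, for $s=3,4$ we get
$$\pi_s(T\wedge T/\Sp)=\pi_s(T/\Sp)=\pi_{s-1}(\Sp)\neq0.$$

Let $s\geq6$. Smashing \eqref{eq:T} with $T$ gives an exact sequence
$$H_{s+1}(T;\Z)\to H_{s-1}(T;\F_2)\to\pi_s(T\wedge T).$$
The operation $Sq^2Sq^2=Sq^3Sq^1$ vanishes on $H\Z$, and $Sq^2$ is its own conjugate. So the image of the first map is annihilated by the dual of $Sq^2:H^{s-3}(T;\F_2)\to H^{s-1}(T;\F_2)$. It is therefore enough to show that this operation is non-zero.

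The same relation yields $\zeta\in H^3(T;\F_2)$ with $j^*\zeta=Sq^2$. For $t=s-6$ we have $j^*(Sq^2Sq^t\zeta)=Sq^2Sq^tSq^2$. By the Adem relations, for $t=0,1,2,4$ this equals, respectively,
$$Sq^3Sq^1,\qquad Sq^5+Sq^4Sq^1,\qquad Sq^5Sq^1,\qquad Sq^6Sq^2.$$
For $t\geq5$ it equals $\binom{t-1}{2}Sq^{t+2}Sq^2+Sq^{t+1}Sq^3$. These are non-empty sums of distinct admissible monomials, so they are non-zero. Only $t=3$, that is $s=9$, is left out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:explicit}(iii)]
The case $n=3$ follows from Theorem~\ref{thm:explicit}(i). In all other cases we apply Proposition~\ref{prop:crit} with $E=K(\Z,n)$ and $\ell=n+1$, which also gives the H\"older statement. Thus $\Omega E=K:=K(\Z,q)$. For $n=2$, take $A=K=S^1$ and $r=m-1$.

Assume now that $q\geq3$. Fix an odd prime $p$ with $2p-3>k$, and put $b=2p-2$ and $H=H\Z_{(p)}$.

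\emph{Step 1: there is $s_0=s_0(p)\geq b$ such that $\pi_s(H\wedge H)\neq0$ for all $s\geq s_0$.} By Milnor's computation \cite{Milnor},
$$H_*(H;\F_p)=\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_1,\tau_2,\dots),\qquad|\xi_i|=2p^i-2,\quad|\tau_i|=2p^i-1,$$
with generators for which the Bockstein is the derivation $\tau_i\mapsto\xi_i$. For $t\geq0$ and $1\leq l\leq b$, the Bockstein of $\xi_1^t\tau_1\cdots\tau_l$ is a non-zero reduction of an integral class. Its degree is
$$tb+\sum_{i=1}^l(2p^i-1)-1\equiv l-1\pmod b.$$
These degrees include all large integers. For $p=3$ and $t=0$ they are $4,21,74,235$, so $s_0(3)=232$ works.

\emph{Step 2: if $q\geq s_0+2$, then every $m\geq2q+1+s_0$ has the required property.} Take $A=P_{q+k}S^q$ and the natural map $a:A\to K$. We have $k\leq q-2$, and by Serre's theorem the stable stems $1,\dots,k$ are finite without $p$-torsion. So $a$ is a $p$-local equivalence. It therefore suffices to find $r\geq2$ with $\pi_m(\Sigma K^{\wedge r})\otimes\Z_{(p)}\neq0$.

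Negation on $K$ induces an involution of $\mathbf K_{(p)}$. As $p$ is odd, it splits off a summand $\mathbf K^-$ whose cohomology is the $(-1)$-eigenspace. By Cartan's theorem \cite{Cartan}, $H^*(K;\F_p)$ is a free graded-commutative algebra. Its generators are the images of the fundamental class under the admissible monomials of excess less than $q$ which do not end in a Bockstein. Negation acts by $-1$ on each generator. So in degrees below $3q$ the generators form a basis of the $(-1)$-eigenspace.

Since $p\geq3$, every admissible monomial of degree at most $2q-3$ has excess less than $q$. Hence the natural map $\mathbf K^-\to H$ is an isomorphism on mod $p$ cohomology in degrees at most $2q-3$. Both spectra are connective and of finite type over $\Z_{(p)}$, so the cofibre is $(2q-3)$-connected. Consequently $\pi_s(\mathbf K_{(p)}^{\wedge r})\to\pi_s(H^{\wedge r})$ is onto for $s\leq2q-3$.

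Now $H\wedge H$ is a retract of $H^{\wedge r}$. By Step 1 and \eqref{eq:freud}, we obtain every $m=rq+1+s$ with $r\geq2$ and $s_0\leq s\leq2q-3$. This interval contains at least $q$ integers, which proves the claim. Taking $k=1$, $p=3$ and $q\geq234$ gives Theorem~\ref{thm:explicit}(iii).

\emph{Step 3: for each fixed $q\geq3$, every sufficiently large $m$ has the required property.} The group $\pi_{q+b-1}(S^q)$ contains an element of order $p$ detected by the Steenrod power $\mathcal P^1$, see \cite[Chapter XIII]{Toda}. Extend it over the mod $p$ Moore space and let
$$A=S^q\cup e^{q+b}\cup_pe^{q+b+1}$$
be the mapping cone. Note that $q+b\geq w$. The mod $p$ cohomology of $A$ is generated by the bottom class under $\mathcal P^1$ and the Bockstein. So the natural map $a:A\to K$ is injective on mod $p$ homology.

Call $s$ \emph{good} if, for some $r$, a class in $\pi_s(\mathbf A^{\wedge r})$ has non-zero mod $p$ Hurewicz image. Smash products show that sums of good integers are good. Smashing with the bottom cell shows that $r$ can be increased at will.

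The two inclusions $\mathbf A\to\mathbf A\wedge\mathbf A$ agree on the bottom cell. Their difference therefore factors through a map
$$v:\mathbf A/\Sp=\Sigma^b\,\Sp/p\longrightarrow\mathbf A\wedge\mathbf A.$$
On mod $p$ homology $v$ is $y\mapsto\pm(y\otimes1-1\otimes y)$, so it is injective. Its restriction to the bottom cell shows that $b$ is good. Since $p$ is odd, $\Sp/p\wedge\Sp/p\simeq\Sp/p\vee\Sigma\,\Sp/p$. Restricting $v\wedge v$ to the bottom cell of the second summand shows that $2b+1$ is good.

As $b$ and $2b+1$ are coprime, each residue class modulo $q$ contains a good $s$. For such an $s$ and all large $r$, \eqref{eq:freud} gives a class in $\pi_{rq+1+s}(\Sigma A^{\wedge r})$ with non-zero mod $p$ Hurewicz image. It remains non-zero in $\Sigma K^{\wedge r}$. This proves the claim.

Step 2 leaves only finitely many values of $q$, and Step 3 handles each of them. Since $p$ depends only on $k$, the theorem follows.
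\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $\ell=w$ and two disjoint balls $B_1,B_2\subset U$. Then $\rho\phi$ represents $\iota_1+\iota_2$ in $\pi_n(W)$. Lemma~\ref{lem:lift} turns a Lipschitz extension of $\phi\circ\beta$ into a null-homotopy of $(\iota_1+\iota_2)\circ\beta$.

Conversely, suppose that $(\iota_1+\iota_2)\circ\beta$ is null-homotopic. By Proposition~\ref{prop:ext}, compactness and Lipschitz approximation, it suffices to find a complex $A$, obtained from $S^{n-1}$ by attaching cells of dimension at least $w$, such that $\beta$ is null-homotopic in $\Sigma A$.

Suppose first that $\beta=\Sigma\beta_0$. Projecting to $E$ shows that $\beta$ is null-homotopic or $m\geq w$. Whenever $m\geq w$, we can take $A=S^{n-1}\cup_{\beta_0}e^m$.

For the other cases we use an observation of Ganea \cite{Ganea2}. Consider the space of paths in $E$ which begin or end at the base point. It is the union of two contractible spaces along $\Omega E$, and is equivalent to $\Sigma\Omega E$. The endpoint map to $E\vee E$ is a fibration. Its fibre $\Omega E$ lies in one of the contractible pieces, so this map is injective on homotopy groups. It sends the natural class $S^n\to\Sigma\Omega E$ to $\iota_1+\iota_2$. Hence $\beta$ is null-homotopic in $\Sigma\Omega E$.

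If $n=2$, the map $E\to K(\Z,2)$ induces a retraction $\Sigma\Omega E\to S^2$, so $\beta$ itself is null-homotopic. If $n\geq k+3$, the map $S^{n-1}\to\Omega S^n$ is $(2n-3)$-connected and $2n-3\geq n+k$. So $S^{n-1}\to\Omega E$ is $(n+k)$-connected, and $\Omega E$ has a CW model $A$ of the required form.
\end{proof}

\section{H\"older extensions and the Riemannian distance}\label{sec:holder}

The lemmas of Section~\ref{sec:proof} also determine how regular a filling of a Lipschitz $n$-sphere can be, apart from the endpoint exponent.

\begin{thm}\label{thm:holder}
Let $n\geq2$ and $k\geq1$. If $\gamma<\frac{n+1}{n+k+1}$, every Lipschitz map $S^n\to(J^k(\R^n),d_c)$ has a $\gamma$-H\"older extension to $\bar D^{n+1}$. If $\gamma>\frac{n+1}{n+k+1}$, the map $\phi$ has none.
\end{thm}

For $k=1$ the negative part goes back to Gromov \cite{Gromov}, see also \cite{HMS}. The positive part was proved for $n=k=1$ by Wenger and Young \cite{WY3}, using an iteration of the same kind. For $k=1$ and $n\geq2$, Schikorra \cite{Sch} recently obtained it for smooth horizontal spheres and $\gamma<3/5$.

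\begin{proof}
Let $\Pi\subset Q^{n+1}$ have $N$ holes of side $\lambda=1/(2\lceil N^{1/(n+1)}\rceil)$. If $\gamma w<n+1$, then $\kappa/M\leq\lambda^\gamma$ for large $M$. By Lemma~\ref{lem:sub} there is a Lipschitz map $\theta:\Pi\to\J$ equal to $g_0$ on $\p Q^{n+1}$ and to $g_\nu\circ\chi_\nu$ on $\p Q_\nu$. Applying Lemma~\ref{lem:iter} to $\psi^\alpha=\bar\alpha\circ\theta$ gives the extension.

On the other hand, every continuous extension $h$ of $\phi$ satisfies $U\subset\rho(h(Q^{n+1}))$, by degree theory. Lemma~\ref{lem:null} with $\ell=n+1$ rules this out if $h$ is $\gamma$-H\"older and $\gamma w>n+1$.
\end{proof}

Finally, the super-linear growth found in \cite{RW} for $m=n$ occurs in all the dimensions obtained here.

\begin{cor}
Let $f:S^m\to(J^k(\R^n),d_c)$ be a Lipschitz map with no Lipschitz extension. Let $\Lambda(L)$ be the infimum of the Lipschitz constants of extensions $\bar D^{m+1}\to(J^k(\R^n),d_0)$ of $\delta_L\circ f$. Then $\Lambda(L)/L\to\infty$ as $L\to\infty$, although $\delta_L\circ f$ is $O(L)$-Lipschitz for $d_0$.
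\end{cor}

\begin{proof}
The last assertion holds because $d_0\leq d_c$. Cutting a $d_0$-geodesic into pieces of length at most $1$ shows that $d_c\leq\mu(d_0+1)$ for some $\mu$. Suppose that there are $\lambda L$-Lipschitz extensions $F_L$ along a sequence $L\to\infty$. The maps $h_L=\delta_{1/L}\circ F_L$ extend $f$ and satisfy
$$d_c(h_L(z),h_L(z'))\leq\mu\lambda|z-z'|+\mu/L.$$
Since $d_c$ is proper, a diagonal argument gives a subsequence converging to a $\mu\lambda$-Lipschitz extension of $f$. This is a contradiction.
\end{proof}

\end{document}
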